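\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{\bf\Large An Accelerated Proximal Descent Method with\\ Optimal Rates under Hidden Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study weakly convex problems that become convex after a smooth change of variables which the algorithm does not know. To our knowledge, the best existing bounds for finding an $\epsilon$-optimal point are $\tilde\bigO(\epsilon^{-3})$ oracle calls for nonsmooth or stochastic problems and $\tilde\bigO(\epsilon^{-1})$ for smooth ones. We show that the optimal rates of convex optimization are attainable. An \emph{accelerated proximal descent method} needs $\bigO(\epsilon^{-2/(1+3\nu)}+\sigma^2\epsilon^{-2})$ calls when the subgradients are $\nu$-H\"older continuous and have noise variance $\sigma^2$. This gives $\bigO(\epsilon^{-2})$ for nonsmooth or stochastic problems and $\bigO(\epsilon^{-1/2})$ for smooth ones. The bounds are dimension-free, allow constraints, and have no logarithmic factors. With restarts, the method attains the convex rates under growth conditions, including accelerated linear convergence. In dimension $n$, a nested cutting-plane method needs only $(n\log(1/\epsilon))^{\bigO(\log\log(1/\epsilon))}$ calls.
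\end{abstract}

\section{Introduction}

We consider the constrained problem
\begin{equation}\label{eq:problem}
f^\star=\min_{x\in X} f(x),
\end{equation}
where $X\subset\RR^n$ is compact and convex, and $f$ is $m$-weakly convex, i.e., $f+\frac m2\|\cdot\|^2$ is convex on $X$. For general weakly convex functions, the usual target is stationarity \cite{DD19}. In the unconstrained Lipschitz case, the proximal descent method of Liao and Zheng \cite{LZ25} reduces the gradient of the Moreau envelope to $\delta$ with $\bigO(\delta^{-4})$ subgradients. Li and Pan \cite{LP26} recently proved that this is optimal in high dimension, so faster rates must come from structure. The directions proposed at the end of \cite{LZ25} include constrained problems with benign nonconvexity, general growth conditions, and unknown $m$.

A basic form of benign nonconvexity is \emph{hidden convexity}: $f=H\circ c$, where $H$ is convex and $c$ is an invertible change of variables. It arises in reinforcement learning \cite{ZKBSW20}, revenue management \cite{CHHY25}, and linear control \cite{ZPT24}. In these applications $c$ depends on an unknown system or distribution, and the algorithm works with $f$ directly.

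Our goal is to determine the cost of not knowing $c$. We prove that, for a smooth change of variables, the dimension-free complexity is that of convex optimization up to a factor independent of the accuracy. Table~\ref{tab:summary} summarizes the results.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\toprule
Assumption & Earlier bound & This work & Result\\
\midrule
Lipschitz & $\tilde\bigO(\epsilon^{-3})$ & $\bigO(\epsilon^{-2})$ & Corollary \ref{cor:main}\\
Smooth & $\tilde\bigO(\epsilon^{-1})$ & $\bigO(\epsilon^{-1/2})$ & Corollary \ref{cor:main}\\
Stochastic oracle & $\tilde\bigO(\epsilon^{-3})$ & $\bigO(\epsilon^{-2})$ & Corollary \ref{cor:main}\\
$M$-smooth, quadratic growth $\mu$ & $\bigO(\frac M\mu\log\frac1\epsilon)$ & $\bigO(\sqrt{M/\mu}\,\log\frac1\epsilon)$ & Theorem \ref{thm:growth}\\
Lipschitz, dimension $n$ & $\tilde\bigO(n/\epsilon)$ & $(n\log\frac1\epsilon)^{\bigO(\log\log\frac1\epsilon)}$ & Theorem \ref{thm:lowdim}\\
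\bottomrule
\end{tabular}
\caption{Oracle calls needed for $f(x)-f^\star\le\epsilon$ under hidden convexity (Assumption~\ref{as:hidden}). Constants of the change of variables are suppressed. The earlier bounds follow from gradient domination; see Section~\ref{sec:earlier}. Our first four bounds match lower bounds for convex functions.}
\label{tab:summary}
\end{table}

\subsection{Search for global minimizers}\label{sec:earlier}

\textbf{Methods based on gradient domination.} Under hidden convexity, the optimality gap is at most a constant times the norm of any subgradient. A proximal step therefore decreases a gap $\gamma$ by an amount of order $\gamma^2$. This gives the rate $\bigO(1/\epsilon)$ for smooth problems \cite{ZKBSW20}, and linear convergence under quadratic growth. For nonsmooth problems, each step costs order $\gamma^{-2}$ subgradients, or $\tilde\bigO(n)$ with cutting planes. Fatkhullin, He, and Hu \cite{FHH25} developed the general theory. They obtained $\tilde\bigO(\epsilon^{-3})$ for nonsmooth and stochastic problems and left the tightness of this exponent open. The same exponents appear with functional constraints \cite{FHLW25}. Gradient domination alone does not permit acceleration: smooth functions satisfying the Polyak--{\L}ojasiewicz inequality can require $\Omega(\frac M\mu\log\frac1\epsilon)$ gradients \cite{YFL23}.

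\vspace{3pt}
\noindent\textbf{Methods that use the geometry.} Faster rates are known given more information or structure. The method of \cite{CHHY25} reaches $\tilde\bigO(\epsilon^{-2})$ for a class of coordinatewise transformations by estimating the inverse Jacobian of $c$. The analysis of \cite{GLH22} covers transformations for which gradient descent imitates mirror descent. Accelerated Riemannian methods \cite{KY22} compute the geodesics along which $f$ is convex. For quasar-convex functions \cite{HSS20}, the relevant curves are straight lines to a minimizer. We assume neither access to the curves nor any compatibility between them and the Euclidean structure.

\subsection{Our contributions}

Our analysis uses a property that gradient domination discards. There is a \emph{Lipschitz} vector field $V$ such that
\[
f(x)-f^\star\le\ip{g}{V(x)}\qquad\text{for every subgradient $g$ at $x$}.
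\]
For a convex function one can take $V(x)=x-x^\star$, and convex analyses compare the iterates with the fixed point $x^\star$. Here the point of comparison moves with $x$. We use momentum to keep the path of the iterates short, so that this motion costs no more than the usual error terms.

The resulting method attains the optimal convex rates for all H\"older exponents and noise levels (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). With an exact oracle, it needs only a bound on $\|V\|$, and it adapts to the smoothness and to $m$. Restarts give the convex rates under growth of any order $q\ge2$ (Theorem~\ref{thm:growth}). A separate argument shows that in fixed dimension the complexity is smaller than every power of $1/\epsilon$ (Theorem~\ref{thm:lowdim}).

Our hypothesis is stronger than that of \cite{FHH25}, which assumes weak convexity but does not require a differentiable transformation. We require $c$ to be Lipschitz and $c^{-1}$ to have a Lipschitz Jacobian. Weak convexity then follows.

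\subsection{Paper organization}

Section~\ref{sec:prelim} states the assumptions. Section~\ref{sec:method} presents the method and its one-step estimate, and Section~\ref{sec:rates} derives its complexity. Section~\ref{sec:improved} treats growth conditions and fixed dimension. Section~\ref{sec:conclusion} concludes. The remaining proofs are in the appendix.

\section{Basic notation and preliminaries}\label{sec:prelim}

Norms are Euclidean, $\BB(x,r)$ is a closed ball, and $\Pi_Q$ is the projection onto a closed convex set $Q$. The letter $C$ denotes universal constants. We write $h=f-f^\star$ and let $S$ be the solution set of \eqref{eq:problem}.

\subsection{Subdifferential and oracle}

Let $F=f$ on $X$ and $F=+\infty$ elsewhere. The Fr\'echet subdifferential $\partial F(x)$ consists of the vectors $G$ with
\[
f(w)\ge f(x)+\ip{G}{w-x}+o(\|w-x\|)\qquad\text{as }w\to x\text{ in }X.
\]
It is closed under adding vectors from the normal cone $N_X(x)$. If $f$ is $m$-weakly convex, then
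\begin{equation}\label{eq:wc}
f(w)\ge f(x)+\ip{G}{w-x}-\tfrac m2\|w-x\|^2\qquad\forall x,w\in X,\ G\in\partial F(x).
\end{equation}

The following assumption is in force throughout.

\begin{assumption}[Oracle]
The function $f$ is $L$-Lipschitz on $X$. There is a selection $g(x)\in\partial F(x)$ with $\|g(x)\|\le L$ and
\[
\|g(x)-g(w)\|\le M\|x-w\|^\nu\qquad\forall x,w\in X,
\]
where $M>0$ and $\nu\in[0,1]$. A call at $x\in X$ returns a vector $\hat g$ which, conditionally on the past, satisfies $\EE\hat g=g(x)$ and $\EE\|\hat g-g(x)\|^2\le\sigma^2$. The oracle is \emph{exact} if $\sigma=0$ and it also returns $f(x)$.
\end{assumption}

The case $\nu=0$, $M=2L$ covers nonsmooth functions, and $\nu=1$ is the smooth case.

\subsection{Hidden convexity and Lipschitz kernels}

\begin{assumption}[Hidden convexity]\label{as:hidden}
There are a compact convex set $U$ in a Euclidean space and a bijection $\varphi:U\to X$ such that $H=f\circ\varphi$ is convex. The inverse $c=\varphi^{-1}$ is $\ell_0$-Lipschitz. The map $\varphi$ is differentiable near $U$, and on $U$ its Jacobian $\varphi'$ is bounded by $\ell_1$ and is $\ell_2$-Lipschitz.
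\end{assumption}

For example, take a finite discounted Markov decision process whose initial distribution has full support. Let $X$ be the set of stationary policies and $c$ the map to occupancy measures, whose range $U$ is a polytope. The inverse is $\varphi(\lambda)(a|s)=\lambda(s,a)/\sum_b\lambda(s,b)$. The denominators are bounded below on $U$, so both maps are smooth. Every convex Lipschitz function of the occupancy measure thus satisfies Assumption~\ref{as:hidden}.

The next definition is a quantitative form of invexity \cite{Han81}, from which we borrow the word kernel.

\begin{definition}
Let $K\ge1$ and $D>0$. A \emph{$(K,D)$-kernel} for \eqref{eq:problem} is a $K$-Lipschitz map $V:X\to\BB(0,D)$ such that
\[
h(x)\le\ip{G}{V(x)}\qquad\forall x\in X,\ G\in\partial F(x).
\]
\end{definition}

\begin{proposition}\label{prop:hidden}
Let Assumption~\ref{as:hidden} hold and put $\kappa=\ell_2\ell_0^2$.
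\begin{enumerate}
\item[(a)] For all $x,w\in X$ and $t\in[0,1]$, there is $x_t\in X$ with
\begin{equation}\label{eq:curve}
f(x_t)\le(1-t)f(x)+tf(w),\qquad \|x_t-x-t(w-x)\|\le\tfrac\kappa2\,t\|w-x\|^2.
\end{equation}
\item[(b)] For all $x,w\in X$ and $G\in\partial F(x)$,
\begin{equation}\label{eq:prop}
f(w)\ge f(x)+\ip{G}{w-x}-\tfrac\kappa2\|G\|\,\|w-x\|^2.
\end{equation}
In particular, $f$ is weakly convex with $m=\kappa L$.
\item[(c)] There is a $(K,D)$-kernel with $K=\max\{1,\ell_0(\ell_1+\ell_2\diam U)\}$ and $D=\ell_1\diam U$. It satisfies $\|V(x)\|\le K\dist(x,S)$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:hidden}. Inequality \eqref{eq:prop} says that the negative curvature is proportional to the subgradient, and it is what permits full acceleration. A convex problem has $\kappa=m=0$, $K=1$, and $D=\diam X$.

\section{Accelerated proximal descent}\label{sec:method}

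\subsection{Motivation: frictionless motion}

The following calculation is only motivation and is not used in the proofs. Suppose that $f$ and $V$ are smooth and there is no constraint. Start the motion $\ddot x=-\nabla f(x)$ at rest, with gap $h_0$. Conservation of energy gives $\|\dot x\|^2=2(h_0-h)$, and hence
\[
\frac{d}{dt}\ip{-\dot x}{V(x)}=\ip{\nabla f(x)}{V(x)}-\ip{\dot x}{V'(x)\dot x}\ge h-2K(h_0-h).
\]
Until the gap has dropped by $h_0/(4K+2)$, the right side is at least $h_0/2$, while $\ip{-\dot x}{V}\le D\sqrt{h_0}$. The drop therefore occurs within time $2D/\sqrt{h_0}$. The corresponding bound for gradient flow is of order $D^2/h_0$. Thus the variation of $V$ is paid for by kinetic energy, and the dynamics never needs to know $V$.

\subsection{An inexact proximal step with momentum}

The state consists of a point $x\in X$ and a velocity $u\in\BB(0,D)$. Algorithm~\ref{alg:step} approximates the proximal step with parameter $\alpha$ from the center $x+\theta u$. It then updates the velocity using a subgradient at the new point.

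\begin{algorithm}[h]
\caption{\texttt{AccProxDescent}$(x,u,\theta,\alpha,D)$}\label{alg:step}
\begin{algorithmic}[1]
\State Set $y=x+\theta u$ and call the oracle at $\Pi_X(y)$ to obtain $\hat g_1$;
\State Set $x^+=\Pi_X(y-\hat g_1/\alpha)$ and call the oracle at $x^+$ to obtain $\hat g_2$;
\State Set $s=y-x^+$ and $e=(\hat g_2-\hat g_1)/\alpha$;
\State Set $u^+=\Pi_{\BB(0,D)}\big(u-(s+e)/\theta\big)$;
\State \Return $(x^+,u^+)$.
\end{algorithmic}
\end{algorithm}

The projection defining $x^+$ gives $\zeta:=\alpha s-\hat g_1\in N_X(x^+)$. Therefore
\begin{equation}\label{eq:G}
G:=g(x^+)+\zeta\in\partial F(x^+),\qquad \EE_2[\alpha(s+e)]=G,
\end{equation}
where $\EE_2$ averages over the second oracle call only. An exact proximal step would have $G=\alpha s$, so $e$ measures the inexactness. We control it through two conditions:
\begin{align}
f(x^+)-f(x)-\ip{g(x^+)}{x^+-x}&\le\tfrac{\alpha}{16}\|x^+-x\|^2,\tag{T1}\label{T1}\\
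\EE\|e\|^2&\le\tfrac18\EE\|s\|^2+\theta^3D^2.\tag{T2}\label{T2}
\end{align}
Here $\EE$ is conditional on $(x,u)$. With an exact oracle, both conditions can be checked.

\begin{lemma}\label{lem:tests}
Let $f$ be $m$-weakly convex and put $\tau=\theta^{3/2}D$. Conditions \eqref{T1} and \eqref{T2} hold whenever
\[
\alpha\ge\bar\alpha(\theta):=\max\{8m,\ 4M\tau^{\nu-1},\ 2\sigma/\tau\}.
\]
\end{lemma}
\begin{proof}
Condition \eqref{T1} follows from \eqref{eq:wc}. Since $x^+\in X$, we have $\|x^+-\Pi_X(y)\|\le\|s\|$. The noise in $\hat g_2$ is conditionally centered, so
\[
\alpha^2\EE\|e\|^2\le\sigma^2+\EE\|g(x^+)-\hat g_1\|^2\le3\sigma^2+2M^2\EE\|s\|^{2\nu}.
\]
The choice of $\alpha$ gives $M\|s\|^\nu\le\frac\alpha4\max\{\|s\|,\tau\}$ and $3\sigma^2\le\frac34\alpha^2\tau^2$. Hence $\EE\|e\|^2\le\frac18\EE\|s\|^2+\frac78\tau^2$.
\end{proof}

The next lemma is the key estimate. If \eqref{eq:prop} is not assumed, we set $\kappa=\infty$.

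\begin{lemma}\label{lem:step}
Let $f$ be $m$-weakly convex, let $V:X\to\BB(0,D)$ be any $K$-Lipschitz map with $K\ge1$, and let $\|u\|\le D$. If \eqref{T1} and \eqref{T2} hold, then
\begin{equation}\label{eq:step}
\EE\Big[h(x^+)+\theta\ip{G}{V(x^+)}+\frac{\alpha\theta^2}{2}\|u^++V(x^+)\|^2\Big]
\le h(x)+\frac{\alpha\theta^2}{2}\|u+V(x)\|^2+\mathcal E,
\end{equation}
where
\[
\mathcal E=\alpha\theta^3D^2(3K+8\theta K^2)+\min\{m\theta^2D^2,\ 3\alpha\kappa^2\theta^4D^4\}.
\]
\end{lemma}
\begin{proof}
Write $V^+=V(x^+)$ and $d=x^+-x=\theta u-s$. Define $B=f(x^+)-f(x)-\ip Gd$. Then
\begin{equation}\label{eq:identity}
h(x^+)+\theta\ip{G}{V^+}=h(x)+\ip{G}{\theta(u+V^+)-s}+B.
\end{equation}

\emph{The velocity update.} Since $-V^+\in\BB(0,D)$, the projection gives
\[
\theta^2\|u^++V^+\|^2\le\|\theta(u+V^+)-(s+e)\|^2.
\]
Expand the square and use $\|s+e\|^2-2\ip{s+e}{s}=\|e\|^2-\|s\|^2$. By \eqref{eq:G}, this yields
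\begin{equation}\label{eq:velocity}
\ip{G}{\theta(u+V^+)-s}\le\frac{\alpha\theta^2}2\big(\|u+V^+\|^2-\EE_2\|u^++V^+\|^2\big)+\frac\alpha2\big(\EE_2\|e\|^2-\|s\|^2\big).
\end{equation}

\emph{The motion of $V$.} Both $u+V^+$ and $u+V(x)$ have norm at most $2D$, and $\|d\|\le\theta D+\|s\|$. Hence
\begin{equation}\label{eq:motion}
\frac{\alpha\theta^2}2\big(\|u+V^+\|^2-\|u+V(x)\|^2\big)\le2\alpha\theta^2KD\|d\|
\le2\alpha\theta^3KD^2+8\alpha\theta^4K^2D^2+\frac\alpha8\|s\|^2.
\end{equation}

\emph{The nonconvexity.} Since $\ip\zeta d\ge0$, condition \eqref{T1} gives $B\le\frac\alpha{16}\|d\|^2$. Together with \eqref{eq:wc} and \eqref{eq:prop},
\[
B\le\tfrac12\min\{\alpha/8,\ m,\ \kappa\|G\|\}\,\|d\|^2\le\frac\alpha8\|s\|^2+\min\{m,\kappa\|G\|\}\,\theta^2D^2.
\]
If $\kappa<\infty$, use $\|G\|\le\alpha\|s\|+\alpha\EE_2\|e\|$ and Young's inequality to get
\[
\kappa\|G\|\theta^2D^2\le\frac\alpha8\|s\|^2+\frac\alpha2\EE_2\|e\|^2+3\alpha\kappa^2\theta^4D^4.
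\]
In either case,
\begin{equation}\label{eq:B}
B\le\frac\alpha4\|s\|^2+\frac\alpha2\EE_2\|e\|^2+\min\{m\theta^2D^2,\ 3\alpha\kappa^2\theta^4D^4\}.
\end{equation}

Insert \eqref{eq:velocity}, \eqref{eq:motion}, and \eqref{eq:B} into \eqref{eq:identity} and take expectations. The terms in $e$ and $s$ add up to $\alpha(\EE\|e\|^2-\frac18\EE\|s\|^2)$. By \eqref{T2}, this is at most $\alpha\theta^3D^2\le\alpha\theta^3KD^2$, which proves \eqref{eq:step}.
\end{proof}

\section{Optimal rates for hidden convex functions}\label{sec:rates}

\subsection{Iteration complexity in terms of oracle calls}

Algorithm~\ref{alg:main} repeats the step with $\theta_k=4/k$. It chooses $\alpha_k$ by one of two rules.
\begin{itemize}
\item \emph{Adaptive rule} (exact oracle). Fix any $\alpha_0>0$. At iteration $k$, start from $\alpha_{k-1}$ and double it until the step satisfies \eqref{T1} and \eqref{T2}.
\item \emph{Preset rule} (any oracle). Take $\alpha_k=\bar\alpha(\theta_k)$. In the bounds below, set $\alpha_0=0$.
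\end{itemize}
The adaptive rule uses no problem constant other than $D$.

\begin{algorithm}[h]
\caption{Accelerated proximal descent method}\label{alg:main}
\begin{algorithmic}
\Require $x_0\in X$, $D$, $N$. Set $u_0=0$.
\For{$k=1,\dots,N$}
\State Set $\theta_k=4/k$ and choose $\alpha_k$ by the adaptive or the preset rule;
\State $(x_k,u_k)=\texttt{AccProxDescent}(x_{k-1},u_{k-1},\theta_k,\alpha_k,D)$;
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Main result]\label{thm:main}
Suppose that $f$ is $m$-weakly convex and that \eqref{eq:problem} has a $(K,D)$-kernel. For every $N\ge K$, Algorithm~\ref{alg:main} satisfies
\begin{equation}\label{eq:main}
\EE h(x_N)\le CK\left(\frac{MD^{1+\nu}}{N^{(1+3\nu)/2}}+\frac{\sigma D}{\sqrt N}+\frac{(m+\alpha_0)D^2}{N^2}\right)+\frac{Ch(x_0)}{N^4}+\frac{CmD^2}{N}.
\end{equation}
If \eqref{eq:prop} holds and $N\ge K+\kappa^2D^2$, the last term can be deleted. The preset rule makes $2N$ oracle calls. The adaptive rule makes at most $2N+1+\log_2\max\{1,2\bar\alpha(\theta_N)/\alpha_0\}$ calls.
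\end{theorem}
\begin{proof}
The numbers $\bar\alpha(\theta_k)$ are nondecreasing in $k$. By Lemma~\ref{lem:tests}, both rules therefore produce a nondecreasing, nonrandom sequence with
\[
\alpha_k\le\max\{\alpha_0,2\bar\alpha(\theta_k)\},
\]
and every accepted step satisfies \eqref{T1} and \eqref{T2}. The first oracle call of a step does not depend on $\alpha$, so each doubling costs one extra call. This proves the call counts.

Put $h_k=\EE h(x_k)$ and $W_k=\EE\|u_k+V(x_k)\|^2\in[0,4D^2]$. Lemma~\ref{lem:step} and the kernel inequality give
\[
(1+\theta_k)h_k\le h_{k-1}+\frac{\alpha_k\theta_k^2}2(W_{k-1}-W_k)+\mathcal E_k.
\]
Let $A_k=\binom{k+4}{4}$. Then $A_k=(1+\theta_k)A_{k-1}$, $A_{k-1}\le k^4$, and $A_N\ge N^4/24$. The weights
\[
b_k=\tfrac12A_{k-1}\alpha_k\theta_k^2=\alpha_k\frac{(k+1)(k+2)(k+3)}{3k}
\]
are nondecreasing, so $\sum_{k=1}^Nb_k(W_{k-1}-W_k)\le4D^2b_N\le32\alpha_ND^2N^2$. Multiply the $k$th inequality by $A_{k-1}$ and sum to get
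\[
A_Nh_N\le h_0+32\alpha_ND^2N^2+\sum_{k=1}^NA_{k-1}\mathcal E_k.
\]
Since $A_{k-1}\theta_k^j\le4^jk^{4-j}$ for $j=2,3,4$, we obtain
\[
h_N\le C\left[\frac{h_0}{N^4}+\Big(K+\frac{K^2}N\Big)\frac{\alpha_ND^2}{N^2}+\min\Big\{\frac{mD^2}N,\ \frac{\kappa^2D^2}{N}\cdot\frac{\alpha_ND^2}{N^2}\Big\}\right].
\]
Finally, the bound on $\alpha_N$ gives
\[
\frac{\alpha_ND^2}{N^2}\le C\left(\frac{MD^{1+\nu}}{N^{(1+3\nu)/2}}+\frac{\sigma D}{\sqrt N}+\frac{(m+\alpha_0)D^2}{N^2}\right).
\]
The first entry of the minimum yields \eqref{eq:main}. When $N\ge\kappa^2D^2$, the second entry is absorbed by the preceding term.
\end{proof}

Combining Theorem~\ref{thm:main} with Proposition~\ref{prop:hidden} gives the following.

\begin{corollary}[Hidden convexity]\label{cor:main}
Under Assumption~\ref{as:hidden}, Algorithm~\ref{alg:main} attains $\EE f(x_N)-f^\star\le\epsilon$ for some
\[
N=\bigO\left(\Big(\frac{KMD^{1+\nu}}{\epsilon}\Big)^{\frac2{1+3\nu}}+\frac{K^2\sigma^2D^2}{\epsilon^2}+\sqrt{\frac{K(m+\alpha_0)D^2}{\epsilon}}+\Big(\frac{h(x_0)}\epsilon\Big)^{\frac14}+K+\kappa^2D^2\right),
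\]
where $K$, $D$, $\kappa$, and $m$ are given by Proposition~\ref{prop:hidden}.
\end{corollary}

\begin{remark}[Optimality]
Convex problems satisfy Assumption~\ref{as:hidden} with $\varphi$ the identity. On a ball of diameter $D$ in sufficiently high dimension, they require
\[
\Omega\big((MD^{1+\nu}/\epsilon)^{2/(1+3\nu)}+\sigma^2D^2/\epsilon^2\big)
\]
calls \cite{NY83,NN85}. The dependence on $\epsilon$ in Corollary~\ref{cor:main} is therefore optimal for every $\nu$ and $\sigma$. We do not claim that the dependence on $K$ or $\kappa$ is optimal.
\end{remark}

\subsection{Connections and complexity comparison}

The parts of Algorithm~\ref{alg:step} have known origins. An inexact proximal step followed by a subgradient correction is the basis of the accelerated hybrid proximal extragradient method for convex problems \cite{MS13}. The doubling rule follows universal gradient methods \cite{Nes15}. Learning a bounded velocity by projected gradient steps is the idea of the online-to-nonconvex conversion \cite{CMO23}, which targets stationarity. Estimate \eqref{eq:motion} is the path-length argument for dynamic regret \cite{Zin03}. Frictionless motion with resets was used for optimization in \cite{TPL19}.

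Our contribution is to use $-V(x_k)$ as the moving comparator and to absorb the nonconvexity through \eqref{eq:prop}. The method itself bounds the comparator's movement at each step, in terms of $\theta_kD$ and a residual $\|s\|$ that the proximal step controls.

Theorem~\ref{thm:main} also applies beyond hidden convexity. Any weakly convex problem with a Lipschitz kernel is solved in $\bigO(\epsilon^{-2})$ calls, since the last term of \eqref{eq:main} is then of lower order. This includes weakly convex quasar-convex problems, where $V$ is a multiple of $x-x^\star$.

\section{Improved rates with growth and in fixed dimension}\label{sec:improved}

\subsection{Functions with a growth condition}

Suppose that, for some $q\ge2$ and $\mu>0$, the kernel satisfies
\begin{equation}\label{eq:growth}
h(x)\ge\mu\|V(x)\|^q\qquad\forall x\in X.
\end{equation}
By Proposition~\ref{prop:hidden}(c), a hidden convex function with $h(x)\ge\mu_0\dist^q(x,S)$ satisfies \eqref{eq:growth} with $\mu=\mu_0/K^q$. The quadratic growth results of \cite{LZ25} need the growth constant to exceed $m$. Hidden convexity removes that restriction.

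We run Algorithm~\ref{alg:step} in stages, in the manner of classical restart schemes \cite{NN85}. A stage starts from a point with gap at most $\gamma$ and from $u=0$. It uses the radius $D_\gamma=\min\{D,(\gamma/\mu)^{1/q}\}$ in place of $D$, together with the constant parameters
\begin{equation}\label{eq:theta}
\frac1\theta=\max\left\{K+\kappa^2D^2,\ \sqrt{\frac{448KmD_\gamma^2}\gamma},\ \Big(\frac{224KMD_\gamma^{1+\nu}}\gamma\Big)^{\frac2{1+3\nu}}\right\},\qquad\alpha=\bar\alpha(\theta).
\end{equation}
It takes $\lceil5/\theta\rceil$ steps and returns the best iterate. The next stage uses $\gamma/2$.

\begin{theorem}\label{thm:growth}
Let the oracle be exact. Suppose that \eqref{eq:wc} and \eqref{eq:prop} hold, and that a $(K,D)$-kernel satisfies \eqref{eq:growth}. Let $h(x_0)\le\gamma_0$ and $0<\epsilon\le\gamma_0/2$. If $\nu=1$ and $q=2$, the restarted method finds an $\epsilon$-optimal point in
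\[
\bigO\left(\Big(\sqrt{\frac{K(M+m)}\mu}+K+\kappa^2D^2\Big)\log\frac{\gamma_0}\epsilon\right)
\]
calls. In all other cases it needs $\bigO\big(\epsilon^{-\frac{2(q-1-\nu)}{q(1+3\nu)}}\big)$ calls, with a constant depending on the problem parameters.
\end{theorem}

The proof is in Appendix~\ref{app:growth}. These are the optimal rates for convex functions with the same smoothness and growth \cite{NN85}.

\subsection{Nonsmooth functions in fixed dimension}

Convex problems can be solved with $\bigO(n\log(1/\epsilon))$ calls by cutting planes. Under hidden convexity the sublevel sets are curved, and a single subgradient gives a reliable cut only on a small ball. Our remedy is to obtain cuts from approximate minimization over balls. By \eqref{eq:curve}, a solution on a ball of radius $r$ gives a cut valid up to a distance of roughly $\sqrt{r/\kappa}$. The radii can then grow doubly exponentially, so only $\log\log(1/\epsilon)$ levels of recursion are needed.

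\begin{theorem}\label{thm:lowdim}
Let Assumption~\ref{as:hidden} hold and let the oracle be exact. Put $R=\diam X$, and enlarge $\kappa$ if necessary so that $\kappa R\ge1$. For $0<\epsilon\le LR$, set $Z=8\kappa LR^2/\epsilon$. A deterministic algorithm, given $\kappa$, $L$, $X$, and $\epsilon$, finds an $\epsilon$-optimal point with at most
\[
(\kappa R)^2\,(Cn\log Z)^{\log_2\log_2Z+12}
\]
oracle calls.
\end{theorem}

The algorithm and proof are in Appendix~\ref{app:lowdim}. The bound counts oracle calls only, and the algorithm computes centers of gravity. Minimization over balls was used as a primitive for convex problems in \cite{CJJ20}. Our cut is a robust version of the exterior ball property of sets with positive reach \cite{Fed59}.

\section{Conclusion}\label{sec:conclusion}

An unknown smooth change of variables does not alter the optimal dimension-free rates of convex optimization. This holds for nonsmooth, smooth, and stochastic problems with constraints. In fixed dimension, the complexity is quasi-polynomial in $\log(1/\epsilon)$. Three questions remain.
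\begin{itemize}
\item \textbf{Rough transformations.} Is $\epsilon^{-3}$ optimal when $f$ is weakly convex and the change of variables is only Lipschitz?
\item \textbf{Polynomial cutting-plane bounds.} Can the exponent in Theorem~\ref{thm:lowdim} be made constant? We have no matching lower bound.
\item \textbf{Robust control.} Convex liftings of $\mathcal H_\infty$ problems \cite{ZPT24} involve Lyapunov certificates, which need not depend smoothly on the policy. Do these problems have Lipschitz kernels on their sublevel sets?
\end{itemize}

\appendix

\section{Proof of Proposition~\ref{prop:hidden}}\label{app:hidden}

(a) Put $a=c(x)$, $b=c(w)$, and $x_t=\varphi((1-t)a+tb)$. The first inequality in \eqref{eq:curve} is the convexity of $H$. Expanding $\varphi(a)$ and $\varphi(b)$ about $(1-t)a+tb$ gives
\[
\|x_t-(1-t)x-tw\|\le\tfrac{\ell_2}2t(1-t)\|a-b\|^2\le\tfrac\kappa2t\|w-x\|^2.
\]

(b) Let $v=\varphi'(a)(b-a)$, so that $x_t=x+tv+o(t)$. For $G\in\partial F(x)$,
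\[
t\big(f(w)-f(x)\big)\ge f(x_t)-f(x)\ge t\ip Gv+o(t).
\]
Letting $t\downarrow0$ gives
\begin{equation}\label{eq:tangent}
f(w)-f(x)\ge\ip Gv.
\end{equation}
By (a), $\|v-(w-x)\|\le\frac\kappa2\|w-x\|^2$, and \eqref{eq:prop} follows. Taking $G=g(x)$ shows that $f+\frac{\kappa L}2\|\cdot\|^2$ has an exact affine minorant at each point of $X$. It is therefore convex on $X$.

(c) The set $U^\star=c(S)$ of minimizers of $H$ is closed and convex. Define
\[
V(x)=\varphi'(c(x))\big(c(x)-\Pi_{U^\star}(c(x))\big).
\]
Applying \eqref{eq:tangent} with $b=\Pi_{U^\star}(a)$ gives $h(x)\le\ip G{V(x)}$. Moreover,
\[
\|V(x)\|\le\ell_1\dist(c(x),U^\star)\le\min\{\ell_1\diam U,\ \ell_0\ell_1\dist(x,S)\}.
\]
The map $I-\Pi_{U^\star}$ is nonexpansive and is bounded by $\diam U$ on $U$. Hence $V$ is Lipschitz with constant $\ell_0(\ell_1+\ell_2\diam U)$. \qed

\section{Improved rates in Section~\ref{sec:improved}}

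\subsection{Proof of Theorem~\ref{thm:growth}}\label{app:growth}

Consider a stage with parameter $\gamma$. The map $\bar V=\Pi_{\BB(0,D_\gamma)}\circ V$ is $K$-Lipschitz. We claim that
\[
\ip G{\bar V(x)}\ge\min\{h(x),\gamma\}\qquad\forall G\in\partial F(x).
\]
This is clear if $\|V(x)\|\le D_\gamma$. Otherwise $D_\gamma=(\gamma/\mu)^{1/q}$, and \eqref{eq:growth} gives $h(x)>\gamma$. Then
\[
\ip G{\bar V(x)}\ge\frac{D_\gamma}{\|V(x)\|}h(x)\ge\Big(\frac\gamma{h(x)}\Big)^{1/q}h(x)\ge\gamma.
\]

Apply Lemma~\ref{lem:step} with $\bar V$ and $D_\gamma$. The first entry of \eqref{eq:theta} gives $\mathcal E\le14K\alpha\theta^3D_\gamma^2$. The other two give $56K\alpha\theta^2D_\gamma^2\le\gamma$, so $\mathcal E\le\theta\gamma/4$. Summing \eqref{eq:step} over the $N=\lceil5/\theta\rceil$ steps yields
\[
\frac1N\sum_{k=1}^N\min\{h(x_k),\gamma\}\le\frac{\gamma+\alpha\theta^2D_\gamma^2/2}{N\theta}+\frac\gamma4\le\frac{1.01\gamma}5+\frac\gamma4<\frac\gamma2.
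\]
The best iterate therefore has gap less than $\gamma/2$.

It remains to sum the cost $\bigO(1/\theta)$ over the values $\gamma=2^{-i}\gamma_0>\epsilon$. If $\nu=1$ and $q=2$, then $D_\gamma^2\le\gamma/\mu$, so each stage costs $\bigO(K+\kappa^2D^2+\sqrt{K(M+m)/\mu})$. Otherwise $\omega:=\frac{2(q-1-\nu)}{q(1+3\nu)}$ is positive and at least $\frac{q-2}{2q}$. All entries of \eqref{eq:theta} are then $\bigO(\gamma^{-\omega})$, and the geometric sum is $\bigO(\epsilon^{-\omega})$. \qed

\subsection{Proof of Theorem~\ref{thm:lowdim}}\label{app:lowdim}

Volumes and centroids are taken in the affine hull of $X$. We use two classical facts \cite[Section 2.1]{Bub15}.
\begin{itemize}
\item A cut through the centroid of a convex body leaves at most a fraction $1-1/\mathrm e$ of its volume (Gr\"unbaum's inequality).
\item The center-of-gravity method minimizes a convex function of oscillation at most $A$ over a convex body, to accuracy $\delta\le A/2$, with $\bigO(n\log(A/\delta))$ calls.
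\end{itemize}

\paragraph{Scales.} Let $J$ be the least integer with $2^{11(2^J-1)}\ge Z$. Since $Z\ge8$, we have $J\ge1$ and $2^J\le\log_2Z$. Define
\[
r_j=\kappa^{-1}2^{-10(J-j)-11(2^j-1)},\qquad \vartheta_j=\frac{r_{j+1}}{r_j}=2^{10-11\cdot2^j}\le\frac12.
\]
Direct substitution gives
\begin{equation}\label{eq:scales}
\vartheta_{j+1}=2^{-10}\vartheta_j^2,\qquad \kappa r_j^2\le2^{-9}r_{j+1}\quad(j<J),\qquad Z^{-11}\le\kappa r_J\le Z^{-1}.
\end{equation}
Set $\lambda=r_0/(2\kappa R^2)\le1$, $t_j=\vartheta_j^2/32$, $\eta_0=\lambda\epsilon/2$, and $\eta_{j+1}=t_j\eta_j$.

A \emph{level-$j$ solution at $y\in X$} is a point $x\in X$ such that
\[
\|x-y\|\le r_j+2r_{j+1},\qquad f(x)\le\min_{X\cap\BB(y,r_j)}f+\eta_j.
\]

\begin{lemma}[A ball solution gives a cut]\label{lem:cut}
Let $j<J$, and let $x$ be a level-$(j+1)$ solution at $z$. If $w\in X$ satisfies $\|w-z\|\le2r_j$ and $f(w)<f(x)-\eta_j$, then
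\[
\ip{x-z}{w-z}\ge r_{j+1}^2/2.
\]
\end{lemma}
\begin{proof}
Write $r=r_{j+1}$ and $t=t_j=r^2/(32r_j^2)$. By \eqref{eq:scales}, $2r_{j+2}=rt/16$. Hence $\|x-z\|\le r(1+t/16)$ and $\|w-x\|\le4r_j$.

The point $x_t$ of \eqref{eq:curve} satisfies $f(x_t)<f(x)-\eta_{j+1}$, so it lies outside $\BB(z,r)$. Therefore
\[
\|x-z+t(w-x)\|\ge r-16\kappa tr_j^2\ge r(1-t/32).
\]
Squaring and expanding,
\begin{align*}
r^2(1-t/16)&\le(1-2t)\|x-z\|^2+2t\ip{x-z}{w-z}+t^2\|w-x\|^2\\
&\le r^2(1-2t+3t/16)+2t\ip{x-z}{w-z}+tr^2/2.
\end{align*}
This gives $\ip{x-z}{w-z}\ge5r^2/8$.
\end{proof}

\paragraph{From level $j+1$ to level $j$.} Given $y\in X$, set $Q_0=X\cap\BB(y,r_j)$. At step $i$, let $z_i$ be the centroid of $Q_i$ and compute a level-$(j+1)$ solution $x_i$ at $z_i$. Stop if $x_i=z_i$. Otherwise set
\[
Q_{i+1}=\{v\in Q_i:\ip{x_i-z_i}{v-z_i}\ge0\}.
\]
After at most $I_j=\lceil3n\log(8/\vartheta_j)\rceil$ steps, return the best $x_i$. Note that $I_j\le Cn\log Z$.

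We claim that the result is a level-$j$ solution at $y$. The distance bound holds because $\|x_i-z_i\|\le2r_{j+1}$. Let $w$ minimize $f$ on $Q_0$, and suppose that $f(w)<f(x_i)-\eta_j$ for every $i$. By Lemma~\ref{lem:cut}, the procedure does not stop early, and no cut removes a point within distance $r_{j+1}/4$ of $w$. In particular, the set $w+\frac{\vartheta_j}8(Q_0-w)$ survives all cuts. Comparing volumes gives $(\vartheta_j/8)^n\le(1-1/\mathrm e)^{I_j}$, which contradicts the choice of $I_j$.

\paragraph{The finest level.} Given $z\in X$, put $m=\kappa L$. The function $\psi=f+m\|\cdot-z\|^2$ is $m$-strongly convex on $Q=X\cap\BB(z,r_J)$. Let $\hat x$ be its minimizer on $Q$. Use the center-of-gravity method to find $\tilde x\in Q$ with
\[
\psi(\tilde x)-\psi(\hat x)\le\delta:=\frac{m\eta_J^2}{2L^2}.
\]
Strong convexity gives $\|\tilde x-\hat x\|\le\eta_J/L$, and hence $f(\tilde x)\le f(\hat x)+\eta_J$. The oscillation of $\psi$ is at most $3Lr_J$, and $\eta_J=2L\,32^{-J}r_J^2/(Zr_0)$. By \eqref{eq:scales}, $3Lr_J/\delta\le Z^C$, so this costs at most $Cn\log Z$ calls.

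There are two cases.
\begin{itemize}
\item If $\|\hat x-z\|=r_J$, then $\psi(\hat x)\le\psi(w)$ implies $f(\hat x)\le f(w)$ for every $w\in Q$. Thus $\tilde x$ is a level-$J$ solution at $z$.
\item If $\|\hat x-z\|<r_J$, then $G=2m(z-\hat x)\in\partial F(\hat x)$. Applying \eqref{eq:prop} with $w\in S$ gives
\[
h(\hat x)\le2\kappa R^2\|G\|\le4\kappa LR^2\cdot\kappa r_J\le\epsilon/2.
\]
Since $\eta_J\le\epsilon/2$, the point $\tilde x$ is $\epsilon$-optimal.
\end{itemize}

\paragraph{The outer loop.} Start from any $y\in X$ and repeat $\lceil\lambda^{-1}\log Z\rceil$ times: replace $y$ by the output of the level-$0$ procedure at $y$. Return the best point evaluated during the whole run.

If the second case above ever occurs, the returned point is $\epsilon$-optimal. Otherwise every procedure returns a solution of its level. Apply \eqref{eq:curve} from $y$ to a minimizer, with $t=\lambda$. This gives a point within distance $2\lambda\kappa R^2=r_0$ of $y$ whose gap is at most $(1-\lambda)h(y)$. Each round therefore satisfies
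\[
h(y_{\rm new})\le(1-\lambda)h(y)+\lambda\epsilon/2.
\]
The initial gap is at most $LR$, so the final gap is at most $LR/Z+\epsilon/2\le\epsilon$.

One round costs at most $(Cn\log Z)^{J+1}$ calls. Moreover, $\lambda^{-1}=2^{10J+1}(\kappa R)^2\le2(\kappa R)^2(\log_2Z)^{10}$. Since $J\le\log_2\log_2Z$, the stated bound follows. \qed

\end{document}
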